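# Sharp bounds for annihilators of weighted Bochner–Martinelli currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ generate an $\mathfrak m$-primary ideal $\mathfrak a$ of holomorphic germs, and let $R^p(f)$ be its Bochner–Martinelli residue current of weight $p$. We sharpen both halves of Wulcan's theorem on $\operatorname{ann}R^p(f)$. We replace her lower bound by one involving the core of an ideal, and show that this bound is optimal in the unweighted case. We also give necessary and sufficient conditions for $\operatorname{ann}R^p(f)=\mathfrak a$. In addition, we settle two questions of Wulcan and a question of Jonsson and Wulcan.

## 1. Introduction

Let $(\mathcal O,\mathfrak m)$ be the ring of holomorphic germs at $0\in\mathbb C^n$. Let $f=(f_1,\dots,f_m)$ be a tuple of nonzero germs with $V(f)=\{0\}$, and put $\mathfrak a=(f)$. The letters $I,J$ denote $n$-element subsets of $\{1,\dots,m\}$, and $f_I=(f_i)_{i\in I}$. For a weight $p\in\mathbb N^m$, where $\mathbb N=\{1,2,\dots\}$, put
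$$f^p=(f_1^{p_1},\dots,f_m^{p_m}),\qquad p_I=\prod_{i\in I}p_i,\qquad \Pi_I=\prod_{i\in I}f_i^{p_i-1}.$$

The Bochner–Martinelli current $R(g)$ of a tuple $g$ with $V(g)=\{0\}$, introduced in [PTY], has entries
$$R_I(g)=c_n\,\bar\partial|g|^{2\lambda}\wedge\frac{\beta(g_I)}{|g|^{2n}}\Big|_{\lambda=0},\qquad \beta(G)=\sum_{k=1}^n(-1)^{k-1}\bar G_k\bigwedge_{l\ne k}d\bar G_l .$$
Here $c_n=(-1)^{n(n-1)/2}(n-1)!$, and the value at $\lambda=0$ is taken by analytic continuation. The weighted current $R^p(f)$ of [BY] has entries $R^p_I(f)=\Pi_IR_I(f^p)$.

Each entry $T$ is a finite sum of holomorphic derivatives of the Dirac mass. It is therefore determined by its action $\langle T,h\rangle$ on germs $h\,dz$ with $h\in\mathcal O$. We normalize this action by $\langle R(z),1\rangle=1$, and set
$$\mu_I^p=\langle R_I^p(f),\operatorname{Jac}f_I\rangle,\qquad e^p(f)=\sum_I\mu_I^p .$$
Hilbert–Samuel multiplicity is denoted by $e(\cdot)$.

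### Previously known results

Wulcan [W, Theorem A], building on [PTY, BY, A1, JW], proved that $R_I^p(f)\neq0$ exactly when $I$ is *$p$-essential* (see §2). She also proved that
$$L^p:=\bigcap_{I\ p\text{-essential}}\big(\overline{(f^p)^n}:\Pi_I\big)\ \subseteq\ \operatorname{ann}R^p(f)\ \subseteq\ \mathfrak a .\tag{1}$$
The left inclusion is strict for $n\ge2$. Equality on the right implies that $\mathfrak a$ is a complete intersection. The converse holds for $p=(1,\dots,1)$, by Jonsson and Wulcan [JW], but fails for general $p$. To my knowledge these are the best results to date.

The two papers leave the following questions open. Labels refer to the arXiv versions.

* **Question B** [W]. Is $R^p(f)$ independent of $p$ if and only if $f$ is a regular sequence?
* **Question B′** [W]. Is $\operatorname{ann}R^p(f)$ independent of $p$ if and only if, for each $I$, either $(f_I)=\mathfrak a$ or $\operatorname{Jac}f_I\equiv0$?
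* **Question D** [JW]. Does $\operatorname{ann}R(f)$ depend only on $\mathfrak a$?

All three have positive answers if one considers only tuples of monomials [W, JW].

### New results

The *core* of an ideal is the intersection of all its reductions.

**Theorem 1 (the lower bound).**

1. For every weight $p$,
$$L^p:\mathfrak m^{n-1}\ \subseteq\bigcap_{I\ p\text{-essential}}\big(\operatorname{core}(f^p):\Pi_I\big)\ \subseteq\ \operatorname{ann}R^p(f).$$
2. As $g$ runs over all generating tuples of $\mathfrak a$,
$$\bigcap_g\operatorname{ann}R(g)=\operatorname{core}(\mathfrak a).$$
3. The generating tuples of $(x^3,x^2y,y^3)$ give uncountably many different annihilators. Thus Question D has a negative answer.

Since $L^p$ is $\mathfrak m$-primary, the new bound strictly contains $L^p$ for every $f$ and $p$ when $n\geq 2$. For regular sequences the core bound equals $\mathfrak a$, so it is exact. By part 2, it is the best possible bound for $\operatorname{ann}R(f)$ that depends only on $\mathfrak a$.

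**Theorem 2 (multiplicities).** For all weights $p,q$,
$$\sum_I q_I\,\mu_I^p\ \ge\ e(f^q).$$
In particular, $e^p(f)\ge e(\mathfrak a)$.

**Theorem 3 (equality in the upper bound).** For any weight $p$, the following are equivalent.

* **(a)** $\operatorname{ann}R^p(f)=\mathfrak a$.
* **(b)** $(f_I)=\mathfrak a$ for every $p$-essential $I$.
* **(c)** $e^p(f)=\dim_{\mathbb C}\mathcal O/\mathfrak a$.
* **(d)** There is an $I$ with $(f_I)=\mathfrak a$ and the following property. For each $j\notin I$ there is a linear form $\ell_j$, possibly zero, in the variables $w_i$ with $i\in I$ and $p_i=p_j$, such that
$$|f_j-\ell_j(f_I)|^{p_j}=o(|f_I^p|)\qquad(z\to0).$$

If all $p_j$ are equal, (d) just says that $\mathfrak a$ is a complete intersection. So Theorem 3 contains the criterion of [JW].

**Theorem 4 (dependence on the weight).**

1. $\sum_p\operatorname{ann}R^p(f)=\mathfrak a$.
2. The set of $p$-essential multi-indices is independent of $p$ only if $m=n$. Consequently, Question B has a positive answer.
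3. The ideal $\operatorname{ann}R^p(f)$ is independent of $p$ if and only if $\mathfrak a$ is a complete intersection and, for all $j$ and all $S\subseteq\{1,\dots,m\}$,
$$f_j\in(f_S)+\mathfrak m\mathfrak a\ \Longrightarrow\ f_j\in\overline{(f_S)}.\tag{2}$$
4. In Question B′, the "if" direction is true and the "only if" direction is false.

## 2. Preliminaries

**Resolution.** Let $g$ be an $m$-tuple with $V(g)=\{0\}$. Let $\rho:X\to(\mathbb C^n,0)$ be a log resolution of $(g)$, and put $D=\rho^{-1}(0)$. We suppress $\rho^*$ on functions. Locally $g=\sigma g'$, where $\sigma$ is a monomial with zero set $D$ and $g'$ is a nonvanishing tuple. By [JW, §4],
$$R_I(g)=c_n\rho_*\widetilde R_I,\qquad \widetilde R_I=\bar\partial\Big[\frac1{\sigma^n}\Big]\wedge\frac{\beta(g_I')}{|g'|^{2n}}.\tag{3}$$
Here $\bar\partial[1/\sigma^n]=\sigma^{-n}\bar\partial(v|\sigma|^2)^\lambda|_{\lambda=0}$ for any smooth $v>0$. This current is annihilated by $\sigma^n$, and by the conjugate of any holomorphic function vanishing on $D$ [AW, Proposition 2.4].

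Let $Z(g)\subseteq\mathbb C^m$ be the cone over the image of $[g']:D\to\mathbb P^{m-1}$. It is algebraic of dimension at most $n$. It consists of all limits $\lim t_kg(z_k)$ with $z_k\to0$ and $t_k\in\mathbb C$.

The definition in [JW, W] can be stated as follows: $I$ is *$p$-essential* if the projection $Z(f^p)\to\mathbb C^I$ has dense image.

**Quoted facts.** Besides the right inclusion in (1), we use the following.

**(F1)** If $I$ is $p$-essential, then $\mu_I^p>0$. Otherwise $R^p_I(f)=0$ [JW, §4; W, §3]. In particular, by (1), some $I$ is $p$-essential.

**(F2)** $\sum_Ip_I\mu_I^p=e(f^p)$. This is Andersson's formula $e^{(1,\dots,1)}(g)=e(g)$ from [A2], applied to $g=f^p$.

**(F3)** For each $K\subseteq\{1,\dots,m\}$ with $n-1$ elements,
$$\sum_{k\notin K}\pm\, g_kR_{K\cup\{k\}}(g)=0,$$
with the Koszul signs. Indeed, the full residue current of [A1] is closed under $\delta_g-\bar\partial$, where $\delta_g$ is the Koszul differential. When $V(g)=\{0\}$, that current has only a component of degree $n$.

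**(F4)** Let $G_1,\dots,G_n\in\mathfrak m$ and suppose $\operatorname{Jac}G\notin(G)$. Then $(G)$ is $\mathfrak m$-primary and $\operatorname{Jac}G$ spans the socle of $\mathcal O/(G)$. This is Hickel's theorem; see [JW, Theorem 5.3].

**(F5)** For $\mathfrak m$-primary ideals $(G)\subseteq(g)$, the following are equivalent: $(G)$ is a reduction of $(g)$; $|g|\le C|G|$ near $0$; $e(G)=e(g)$ (Rees). Minimal reductions have $n$ generators. If $G$ has $n$ entries, then $e(G)=\dim\mathcal O/(G)$ and $e(G_1^{k_1},\dots,G_n^{k_n})=k_1\cdots k_n\,e(G)$. See [HS].

**(F6)** If $\mathfrak q$ is a minimal reduction of an $\mathfrak m$-primary ideal $\mathfrak b\subset\mathcal O$, then $\operatorname{core}(\mathfrak b)=\mathfrak q^{k+1}:\mathfrak b^k$ for all large $k$ [HT, Theorem 3.7; PU, Theorem 4.5].

**(F7)** If $G:(\mathbb C^n,0)\to(\mathbb C^n,0)$ is finite, then $G_*(h\,dz)=\operatorname{Tr}_G(h)\,dw$, where
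$$\operatorname{Tr}_G(h)(w)=\sum_{G(z)=w}\frac{h(z)}{\operatorname{Jac}G(z)}$$
extends holomorphically across the critical values [GH, §5.1]. The trace is $\mathbb C\{w\}$-linear. Hence $h\in(G)^k$ implies $\operatorname{Tr}_G(h)=O(|w|^k)$.

**An integral formula.** We have
$$|g|^{-2n}\bar\partial|g|^{2\lambda}=\tfrac{\lambda}{\lambda-n}\,\bar\partial|g|^{2\lambda-2n},\qquad \bar\partial\beta(g_I)=n\,\overline{\operatorname{Jac}g_I\,dz}.$$
Stokes' theorem therefore gives
$$\langle R_I(g),h\rangle=\frac{(n-1)!}{\pi^n}\,\lambda\int_V h\,\overline{\operatorname{Jac}g_I}\;|g|^{2\lambda-2n}\,d\mathrm{vol}\,\Big|_{\lambda=0}.\tag{4}$$
Here $V$ is any small neighborhood of $0$, since terms supported away from $0$ vanish at $\lambda=0$. The constant is fixed by taking $g=z$ and $h=1$.

## 3. Proof of Theorem 1

Bochner–Martinelli kernels are averages of Cauchy kernels (see [Y]), which suggests the next proposition. The proof works one curve at a time.

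**Proposition 5.** If $\mathfrak b=(g)$ is $\mathfrak m$-primary, then $\operatorname{core}(\mathfrak b)\subseteq\operatorname{ann}R(g)$.

*Proof.* The core is an ideal. So it suffices to prove $\langle R_I(g),h\rangle=0$ for all $I$ and all $h\in\operatorname{core}(\mathfrak b)$.

*Step 1: a change of generators.* For a unitary $m\times m$ matrix $U$ we have $|Ug|=|g|$. Hence
$$R_{\{1,\dots,n\}}(Ug)=\sum_I\overline{\det U_I}\;R_I(g),$$
where $U_I$ is formed from the first $n$ rows and the columns in $I$.

For a dense set of $U$, the kernel of the first $n$ rows meets $Z(g)$ only at $0$. For such $U$, the first $n$ entries of $Ug$ generate a reduction of $\mathfrak b$. Every permutation matrix is a limit of such matrices. It therefore suffices to treat the case where $I=\{1,\dots,n\}$ and $(g_I)$ is a reduction of $\mathfrak b$.

*Step 2: localization.* Now $g_I'$ is nonvanishing, so $\Phi=[g_I']:X\to\mathbb P^{n-1}$ is holomorphic. Choose a hypersurface $W\subset\mathbb P^{n-1}$ containing the first coordinate hyperplane, the set $\Phi(D_{\rm sing})$, and the critical values of $\Phi|_E$ for each component $E$ of $D$. If $n=1$, take $W=\emptyset$. Over the complement of $W$, the map $\Phi|_D$ is a finite unramified covering.

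By [JW, Lemma 4.1 and Remark 4.2], $\widetilde R_I$ is the sum of its restrictions to those components $E$ that $\Phi$ maps onto $\mathbb P^{n-1}$. Each restriction has the standard extension property on $E$, meaning that its restriction to any proper subvariety of $E$ vanishes. Thus $\mathbf 1_{\Phi^{-1}(W)}\widetilde R_I=0$.

By [AW, Lemma 2.6], it follows that $\widetilde R_I$ is a limit of currents $(\psi\circ\Phi)\widetilde R_I$ with $\psi\in C_c^\infty(\mathbb P^{n-1}\setminus W)$. Using a partition of unity, it suffices to show that
$$\widetilde R_I\big((\psi\circ\Phi)\,\rho^*(h\,dz)\big)=0\tag{5}$$
whenever $\psi$ is supported in a sufficiently small ball $\Omega\subset\mathbb P^{n-1}\setminus W$.

*Step 3: one-variable residues.* Use the affine coordinates $x=(g_2/g_1,\dots,g_n/g_1)$. Over $\Omega$ we may take $\sigma=g_1$. For small $\delta$, the set $\Phi^{-1}(\Omega)\cap\{|g_1|<\delta\}$ is a finite disjoint union of charts
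$$X_\nu=\{(\tau,x):|\tau|^{a_\nu}<\delta,\ x\in\Omega\},\qquad g_1=\tau^{a_\nu}.$$
On $X_\nu$, write
$$g/g_1=u_\nu(\tau,x),\qquad g_1^{-n}\rho^*(h\,dz)=\eta_\nu(\tau,x)\,d\tau\wedge dx.$$
The tuple $u_\nu$ is holomorphic, and $\beta(g'_I)=d\bar x$. The current $\bar\partial[1/\tau^{na_\nu}]$ involves only holomorphic $\tau$-derivatives at $\tau=0$. So the left side of (5) is a constant times $\int_\Omega\psi(x)S(x)\,d\mathrm{vol}(x)$, where
$$S(x)=\sum_\nu\operatorname{Res}_{\tau=0}\frac{\eta_\nu(\tau,x)\,d\tau}{\big(u_\nu(\tau,x)\cdot\overline{u_\nu(0,x)}\big)^n}.$$

Fix $x$. By the Chinese remainder theorem, there is a single polynomial $P(u)$ with the following property. At each of the finitely many distinct points $b=u_\nu(0,x)$, it agrees with the holomorphic germ $u\mapsto(u\cdot\bar b)^{-n}$ to order $n\max_\nu a_\nu$. Then
$$S(x)=\sum_\nu\operatorname{Res}_{\tau=0}P(u_\nu)\,\eta_\nu\,d\tau .$$

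For large $k$ we can write $P(g/g_1)=v/g_1^k$ with $v\in\mathfrak b^k$. By (F6), $hv\in(g_I)^{k+1}$. By (F7), $T:=\operatorname{Tr}_{g_I}(hv)$ is $O(|w|^{k+1})$.

Use coordinates $(y,x)$ on the target, with $w=(y,yx)$. Then $g_I$ is the map $(\tau,x)\mapsto(\tau^{a_\nu},x)$ on $X_\nu$, and $dw=y^{n-1}dy\wedge dx$. The push-forward of $hv\,dz/g_1^{n+k}$ is therefore
$$y^{-k-1}\,T(y,yx)\,dy\wedge dx,$$
which is holomorphic at $y=0$. Push-forward under $\tau\mapsto\tau^a$ preserves residues. Hence $S(x)=0$, which proves (5). ∎

**Part 1.** The second inclusion follows from Proposition 5 with $g=f^p$, because $R_I^p(f)=\Pi_IR_I(g)$ and the nonessential entries vanish.

For the first inclusion, it suffices to show that $\overline{(g)^n}:\mathfrak m^{n-1}\subseteq\operatorname{core}(g)$. Let $h$ lie in the ideal on the left, and let $(G_1,\dots,G_n)$ be a minimal reduction of $(g)$. Then $|h||z|^{n-1}\le C|G|^n$. So
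$$|h|^2|G|^{-2n-\varepsilon}\le C^2|z|^{2-2n}|G|^{-\varepsilon},$$
and this is integrable near $0$ for small $\varepsilon>0$. By Skoda's division theorem [S], this integrability implies $h\in(G)$.

**Part 2.** One inclusion is Proposition 5. Conversely, suppose that $h$ annihilates $R(g)$ for every generating tuple $g$ of $\mathfrak a$. Let $(G_1,\dots,G_n)$ be a minimal reduction of $\mathfrak a$. For $t>0$ the tuple $(G,tf)$ generates $\mathfrak a$. On a log resolution of $\mathfrak a$, formula (3) gives
$$R_{\{1,\dots,n\}}(G,tf)=c_n\rho_*\Big(\bar\partial\Big[\frac1{\sigma^n}\Big]\wedge\frac{\beta(G')}{(|G'|^2+t^2|f'|^2)^n}\Big).$$
Since $G'$ is nonvanishing, this converges to $R(G)$ as $t\to0$. Thus $hR(G)=0$, and $h\in(G)$ by (1). As $(G)$ was arbitrary, $h\in\operatorname{core}(\mathfrak a)$.

**Part 3.** For $c\ge0$ let
$$g_c=(x^3,\ x^2y+cx^3,\ y^3).$$
These tuples generate the same ideal. Their Jacobians are
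$$\Delta_{12}=3x^4,\qquad \Delta_{13}=9x^2y^2,\qquad \Delta_{23}=6xy^3+9cx^2y^2.$$
In (4), take $V=\{|g_c|\le1\}$ and substitute $y=xt$. Rotating $x$ shows that $R_I(g_c)$ vanishes on homogeneous polynomials of degree other than $4$. For a quartic form $h$, integration in $x$ gives
$$\langle R_I(g_c),h\rangle=\frac1{3\pi}\int_{\mathbb C}\frac{h(1,t)\,\overline{\Delta_I(1,t)}}{(1+|t+c|^2+|t|^6)^2}\,d\mathrm{vol}(t).\tag{6}$$
So a quartic form annihilates $R(g_c)$ exactly when these three integrals vanish.

Take $h=x^3y$. For $c=0$ all three integrals vanish by rotational symmetry in $t$. For $c>0$, pair $t$ with $-t$. Since $|t+c|>|-t+c|$ when $\operatorname{Re}t>0$, we get
$$\operatorname{Re}\langle R_{12}(g_c),x^3y\rangle=\frac1\pi\int_{\mathbb C}\frac{\operatorname{Re}t}{(1+|t+c|^2+|t|^6)^2}\,d\mathrm{vol}(t)<0 .$$
Thus $x^3y$ annihilates $R(g_0)$, but not $R(g_c)$ for $c>0$.

By (6), the quartic part of the annihilator is the orthogonal complement of the three independent forms $\Delta_I$, for an inner product that is continuous in $c$. It is thus a continuous, nonconstant family of planes, and so takes uncountably many values. ∎

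## 4. Proof of Theorem 2

The proof uses Kiselman's partial Legendre transform [K]. Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and work in a small ball $B$ around $0$. Put $u=|f^p|^2$, and fix $r_0>0$ such that $\{u\le r_0\}$ is compact in $B$. For $0<r\le r_0$ define
$$F(z,s)=\sum_j\frac{q_j}{p_j}\,\mathrm e^{sp_j/q_j}|f_j(z)|^{2p_j},\qquad \varphi=F(\cdot,0),\qquad \varphi_r(z)=\inf_{s>0}\big(F(z,s)-rs\big).$$

The function $F(z,\operatorname{Re}\zeta)-r\operatorname{Re}\zeta$ is plurisubharmonic on $B\times\{\operatorname{Re}\zeta>0\}$ and independent of $\operatorname{Im}\zeta$. By Kiselman's minimum principle, its infimum $\varphi_r$ is plurisubharmonic.

The derivative
$$\partial_sF=\sum_j\big(\mathrm e^s|f_j|^{2q_j}\big)^{p_j/q_j}$$
increases with $s$ and equals $u$ at $s=0$. Hence $\varphi_r=\varphi$ on $\{u\ge r\}$.

On $\{0<u<r\}$, the infimum is attained where $\partial_sF=r$. At that point, both $F$ and $\mathrm e^s|f^q|^2$ lie between positive constants independent of $z$. Therefore
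$$\varphi_r=r\log|f^q|^2+O(1)\quad\text{on }\{0<u<r\}.$$

Two plurisubharmonic functions with an isolated pole at $0$ and bounded difference have the same Monge–Ampère mass at $0$, by Demailly's comparison theorem [D1]. The mass of $(dd^c\log|f^q|^2)^n$ at $0$ is $e(f^q)$ [D2, Lemma 2.1]. Since $\varphi_r=\varphi$ outside the compact set $\{u\le r\}$, Stokes' theorem gives
$$\int_{\{u\le r\}}(dd^c\varphi)^n=\int_{\{u\le r\}}(dd^c\varphi_r)^n\ \ge\ r^ne(f^q).\tag{7}$$

Next, with $g=f^p$, we have
$$(dd^c\varphi)^n=\frac{n!}{\pi^n}\sum_I\frac{q_I}{p_I}|\operatorname{Jac}g_I|^2\,d\mathrm{vol},\qquad p_I\mu_I^p=\langle R_I(g),\operatorname{Jac}g_I\rangle .$$
On a log resolution, $\sigma^{-n}\rho^*(\operatorname{Jac}g_I\,dz)$ has at most simple poles along $D$. So for $h=\operatorname{Jac}g_I$, the integral in (4) converges whenever $\operatorname{Re}\lambda>0$. It follows that
$$\sum_Iq_I\mu_I^p=\lim_{\lambda\to0^+}\frac\lambda n\int_{\{u\le r_0\}}u^{\lambda-n}(dd^c\varphi)^n .$$

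For $0<\lambda<n$ we have $u^{\lambda-n}\ge(n-\lambda)\int_u^{r_0}r^{\lambda-n-1}dr$. By Tonelli's theorem and (7), the expression under the limit is at least
$$\frac{\lambda(n-\lambda)}n\,e(f^q)\int_0^{r_0}r^{\lambda-1}dr=\frac{n-\lambda}n\,r_0^\lambda\,e(f^q).$$
Letting $\lambda\to0$ proves the theorem. ∎

## 5. Proof of Theorem 3

Fix $p$. Write $\mu_J=\mu_J^p$ and $\kappa=\dim\mathcal O/\mathfrak a$, and say "essential" for "$p$-essential".

Call $I$ *minimal* if $(f_I)=\mathfrak a$ and $p_I$ is as small as possible subject to this. By Nakayama's lemma, a minimal $I$ exists whenever $\mathfrak a$ is a complete intersection. Call $I$ *admissible* if it satisfies (d).

**Step 1: (a) implies (b).** This is the argument of [JW, §5]. If $I$ is essential, then $\mu_I>0$, so $\operatorname{Jac}f_I\notin\operatorname{ann}R^p(f)=\mathfrak a$. By (F4), the ring $\mathcal O/(f_I)$ is Artinian, and its ideal $\mathfrak a/(f_I)$ meets the socle trivially. Hence $\mathfrak a=(f_I)$.

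**Step 2: (b) implies (c), and that every essential multi-index is minimal.** Let $I$ be minimal. By (b), $p_J\ge p_I$ for each essential $J$. By (F2) and Theorem 2,
$$p_I\kappa=e(f_I^p)\ge e(f^p)=\sum_Jp_J\mu_J\ge p_I\,e^p(f)\ge p_I\,e(\mathfrak a)=p_I\kappa .$$
So equality holds throughout. This gives $e^p(f)=\kappa$, and $p_J=p_I$ whenever $\mu_J>0$.

**Step 3: if (c) holds, then $\mathfrak a$ is a complete intersection, and every minimal $I$ satisfies**
$$|f^p|\le C|f_I^p|\qquad\text{and}\qquad p_J=p_I\ \text{ for all essential }J.\tag{8}$$

Let $\mathfrak q$ be a minimal reduction of $\mathfrak a$. Theorem 2 gives $\kappa\ge e(\mathfrak a)=\dim\mathcal O/\mathfrak q$. Hence $\mathfrak a=\mathfrak q$ is a complete intersection.

Let $I$ be minimal. Write $f_j\equiv\sum_{i\in I}c_{ji}f_i$ modulo $\mathfrak m\mathfrak a$, with $c_{ji}\in\mathbb C$. Since $\mathfrak a$ contains a power of $\mathfrak m$, there is a $\delta>0$ such that
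$$f_j=\sum_{i\in I}c_{ji}f_i+O(|f_I|^{1+\delta}).\tag{9}$$
If $c_{ji}\ne0$, then replacing $f_i$ by $f_j$ in $f_I$ gives another generating tuple. Minimality then gives $p_i\le p_j$.

Consider a weight $q$ such that $\max q_j\le(1+\delta)\min q_j$, and such that $q_i\le q_j$ whenever $p_i\le p_j$. By (9), $|f_j|^{q_j}\le C|f_I^q|$ for all $j$. So $e(f^q)=q_I\kappa$, and Theorem 2 gives
$$\sum_J\mu_J\,q_J/q_I\ge\kappa .$$
By homogeneity, this holds for all positive rational $q$ with the same two properties. By continuity, it holds for $q_j=p_j^{\,t}$ when $t\in(0,1)$ is small.

Put $x_J=p_J/p_I$. By (c), $\sum\mu_J=\kappa$. By (F2), $\sum\mu_Jx_J=e(f^p)/p_I\le\kappa$. Hence
$$\kappa\le\sum_J\mu_Jx_J^{\,t}\le\sum_J\mu_J(1-t+tx_J)\le\kappa .$$
The inequality $x^t\le1-t+tx$ is strict unless $x=1$. So $x_J=1$ for all essential $J$, and $e(f^p)=p_I\kappa=e(f_I^p)$. Now (F5) gives (8).

**Step 4: if $(f_I)=\mathfrak a$ and (8) holds, then $I$ is admissible.**

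The map $f_I$ is finite of degree $\kappa$. Fix $j\notin I$, and form the Weierstrass polynomial
$$P(w,T)=\prod_{f_I(z)=w}\big(T-f_j(z)\big),$$
where the points $z$ are counted with multiplicity. By (9), all its roots are $\sum_ic_{ji}w_i+o(|w|)$. Hence
$$P(w,T)=\Big(T-\sum_{i\in I}c_{ji}w_i\Big)^\kappa+\text{terms of degree}>\kappa.\tag{10}$$

Give $w_i$ the weight $1/p_i$ and $T$ the weight $1/p_j$. For $r>0$ put $r*w=(r^{1/p_i}w_i)_{i\in I}$ and
$$P_r(w,T)=r^{-\kappa/p_j}P(r*w,\,r^{1/p_j}T).$$
By (8), the roots of the monic polynomial $P_r(w,\cdot)$ stay bounded as $r\to0$, locally uniformly in $w$. By Cauchy's estimates, every monomial of $P$ therefore has weight at least $\kappa/p_j$. So $P_r$ converges locally uniformly to the part $P_0$ of $P$ of weight exactly $\kappa/p_j$. This is a polynomial, monic of degree $\kappa$ in $T$.

We claim that $P_0$ involves $w_i$ only if $p_i=p_j$. Suppose $P_0(w,T)=0$. By continuity of roots, there are points $z_r\to0$ with
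$$f_I(z_r)=r*w,\qquad r^{-1/p_j}f_j(z_r)\to T.$$
By (8), the vectors $f^p(z_r)/r$ are bounded. So $Z(f^p)$ contains a point $y$ with $y_j=T^{p_j}$ and $y_k=w_k^{p_k}$ for $k\in I$.

If $P_0$ involves $w_i$, then forgetting $w_i$ maps $\{P_0=0\}$ onto a dense subset of $\mathbb C^n$. Hence $(I\setminus\{i\})\cup\{j\}$ is essential, and (8) gives $p_i=p_j$. This proves the claim.

By the claim, $P_0$ consists exactly of the terms of $P$ of ordinary degree $\kappa$ that involve only $T$ and the $w_i$ with $p_i=p_j$. By (10),
$$P_0=(T-\ell_j(w))^\kappa,\qquad \ell_j(w)=\sum_{i\in I,\ p_i=p_j}c_{ji}w_i .$$

Finally, let $z\to0$ and put $r=|f_I^p(z)|$. The points $\big(r^{-1}*f_I(z),\,r^{-1/p_j}f_j(z)\big)$ are bounded and are zeros of $P_r$. All their limit points therefore satisfy $T=\ell_j(w)$. Thus $f_j-\ell_j(f_I)=o(r^{1/p_j})$, as required.

Steps 3 and 4 show that (c) implies (d).

**Notation for Steps 5 and 6.** Let $I$ be admissible, and put $\ell_i(w)=w_i$ for $i\in I$. Set
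$$g=f^p,\qquad \gamma_j=\ell_j(f_I)^{p_j},\qquad s=g-\gamma .$$
Since $|\gamma_j|\le C|g_I|$, condition (d) gives
$$\gamma_I=g_I,\qquad |s|=o(|g_I|),\qquad s_j\in\mathfrak a^{p_j}.\tag{11}$$

**Step 5: (d) implies (b).** By (11), $Z(g)=Z(\gamma)$. The image of the map $w\mapsto(\ell_j(w)^{p_j})_j$ is a cone, because $\ell_j$ involves only variables with $p_i=p_j$. The closure of this image therefore contains $Z(g)$. So if $J$ is essential, the forms $\ell_j$ with $j\in J$ are linearly independent.

Write $f_j-\ell_j(f_I)\equiv\sum_{i\in I}d_{ji}f_i$ modulo $\mathfrak m\mathfrak a$, with $d_{ji}\in\mathbb C$. On the curve $\{f_k=0:k\in I\setminus\{i\}\}$, the left side equals $(d_{ji}+o(1))f_i$. By (d), it is also $o(|f_i|^{p_i/p_j})$ there. Hence $d_{ji}=0$ unless $p_i<p_j$.

Group the indices by the value of $p$. The matrix of $(\ell_j)_{j\in J}$ is block diagonal and invertible. The matrix expressing $f_J$ in the basis $f_I$ of $\mathfrak a/\mathfrak m\mathfrak a$ is block triangular with the same diagonal blocks. It is thus invertible, and $(f_J)=\mathfrak a$ by Nakayama's lemma.

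**Step 6: if $I$ is admissible, then $\mathfrak a\,R_I^p(f)=0$.**

On a log resolution of $(g)$, write $s=\sigma s'$ and $\gamma=\sigma\gamma'$. By (11), $s'$ is holomorphic and vanishes on $D$, and $\gamma'$ is nonvanishing. So $\bar\partial[1/\sigma^n]$ is annihilated by each $\bar s'_j$. For $N$ large, it is also annihilated by all products of $N+1$ of the $s_j'$.

In (3), substitute $|g'|^2=|\gamma'|^2+s'\cdot\bar\gamma'+g'\cdot\bar s'$ and apply Taylor's formula. This gives
$$R_I(g)=c_n\sum_{k=0}^N\binom{-n}{k}\,\bar\partial|\gamma|^{2\lambda}\wedge\frac{(s\cdot\bar\gamma)^k\,\beta(\gamma_I)}{|\gamma|^{2n+2k}}\Big|_{\lambda=0}.$$

Let $h\in\mathfrak a$. Apply the right side to $\chi(|f_I|)\,h\,\Pi_I\,dz$, where $\chi$ is a cutoff function equal to $1$ near $0$. For large $\operatorname{Re}\lambda$, push forward by $w=f_I$, regarding $\gamma$ as a function of $w$. The result is a linear combination of the integrals
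$$\int\operatorname{Tr}_{f_I}(hs^\alpha)\,\Theta_\alpha,\qquad \alpha\in\mathbb Z_{\ge0}^m,\quad|\alpha|\le N,$$
where
$$\Theta_\alpha=\chi(|w|)\,\bar\partial|\gamma|^{2\lambda}\wedge\frac{\bar\gamma^\alpha\beta(\gamma_I)}{|\gamma|^{2n+2|\alpha|}}\wedge\prod_{i\in I}w_i^{p_i-1}\,dw .$$

Consider the rotation $w\mapsto\zeta w$ with $|\zeta|=1$. It multiplies $\gamma_j$ by $\zeta^{p_j}$, so it preserves $|\gamma|$. It also preserves $\beta(\gamma_I)\wedge\prod w_i^{p_i-1}dw$. Hence it multiplies $\Theta_\alpha$ by $\zeta^{-p\cdot\alpha}$.

So only the homogeneous part of the trace of degree $p\cdot\alpha$ contributes to the integral. But $hs^\alpha\in(f_I)^{1+p\cdot\alpha}$ by (11), so that part is zero by (F7). All the integrals vanish, and analytic continuation gives $\langle R_I^p(f),h\rangle=0$. Since $\mathfrak a$ is an ideal, $\mathfrak aR_I^p(f)=0$.

**Conclusion.** Steps 2–5 show that (b), (c) and (d) are equivalent. If they hold, then every essential $I$ is minimal by Step 2, and hence admissible by Steps 3 and 4. Step 6 then gives $\mathfrak a\subseteq\operatorname{ann}R^p(f)$, which together with (1) is (a). Step 1 gives the converse. ∎

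## 6. Proof of Theorem 4

**Lemma 6.** Fix $j$. Let $p_j=1$, and let $p_i=N$ for $i\ne j$. If $N$ is large, then every $p$-essential multi-index contains $j$, and $f_j\in\operatorname{ann}R^p(f)$.

*Proof.* Suppose $j\notin I$. The ring $\mathcal O/(f_j)$ has dimension $n-1$, so the image of $(f_I)$ in it has analytic spread at most $n-1$. Hence there is a nonzero homogeneous polynomial $Q$, of some degree $d\ge1$, with
$$Q(f_I)\in\mathfrak m\,(f_I)^d+(f_j).\tag{12}$$

Let $N>d$, and let $y=\lim t_kf^p(z_k)$ be a nonzero point of $Z(f^p)$. Then $t_k\to\infty$. Choose $\tau_k$ with $\tau_k^N=t_k$. After passing to a subsequence, $\tau_kf_I(z_k)\to w$, where $w_i^N=y_i$ for $i\in I$.

Since $\tau_k^Nf_j(z_k)$ is bounded, $\tau_k^df_j(z_k)\to0$. So (12) gives $Q(w)=0$. The projection of $Z(f^p)$ to $\mathbb C^I$ thus lies in the image of $\{Q=0\}$ under $w\mapsto(w_i^N)_i$. This image is a hypersurface, so $I$ is not $p$-essential. There are only finitely many $I$, and the first assertion follows.

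Now let $I$ be $p$-essential. Apply (F3) with $g=f^p$ and $K=I\setminus\{j\}$. For $k\neq j$, the multi-index $K\cup\{k\}$ is not essential, so its term vanishes by (F1) applied to $g$. Hence $f_jR_I(f^p)=0$, and so $f_jR_I^p(f)=0$. ∎

**Part 1** follows from Lemma 6 and (1).

**Part 2.** Suppose $m>n$. Choose any weight $p$, a $p$-essential $I$, and an index $j\notin I$. Lemma 6 gives a weight $p'$ for which $I$ is not essential. Then $R_I^p(f)\ne0=R_I^{p'}(f)$. For $m=n$, the current is known to be independent of $p$, by the transformation law for Coleff–Herrera products [W, §1].

**Part 3.** By part 1, the annihilator is independent of $p$ exactly when it equals $\mathfrak a$ for all $p$. This means that the conditions of Theorem 3 hold for all $p$.

Suppose they do. Then $\mathfrak a$ is a complete intersection. Let $f_j\in(f_S)+\mathfrak m\mathfrak a$. To prove (2), we may assume that $j\notin S$ and, after shrinking $S$, that $f_S$ is linearly independent in $\mathfrak a/\mathfrak m\mathfrak a$. Extend $S$ to a multi-index $I$ with $(f_I)=\mathfrak a$.

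Let $p$ equal $1$ on $S\cup\{j\}$ and $N$ elsewhere. A generating multi-index contains at most $|S|$ elements of $S\cup\{j\}$, so $I$ is minimal. By (8),
$$|f_j|\le C_N\big(|f_S|+|z|^N\big).$$
This holds for every $N$. So along every curve germ through $0$, the order of $f_j$ is at least that of $(f_S)$. The valuative criterion for integral closure gives $f_j\in\overline{(f_S)}$.

Conversely, suppose that $\mathfrak a$ is a complete intersection and that (2) holds. Let $p$ be any weight, and suppose $(f_J)\ne\mathfrak a$. Then $f_J$ is linearly dependent in the $n$-dimensional space $\mathfrak a/\mathfrak m\mathfrak a$.

Choose an inclusion-minimal dependent subset $S\subseteq J$, and $j\in S$ with $p_j$ largest. By (2), $|f_j|\le C|f_{S\setminus\{j\}}|$. By the choice of $j$, this gives $|f_j^{p_j}|\le C'|f^p_{J\setminus\{j\}}|$ near $0$. Hence $|y_j|\le C'|y_{J\setminus\{j\}}|$ on $Z(f^p)$, so $J$ is not $p$-essential. Thus Theorem 3(b) holds for every $p$.

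**Part 4.** If $\operatorname{Jac}f_I\equiv0$, then $I$ is never essential, by (F1). So the condition in Question B′ implies Theorem 3(b) for all $p$. This proves the "if" direction.

For the other direction, take
$$f=(x,\ y,\ x(1+y)).$$
Here $\mathfrak a=\mathfrak m$, and each ideal $(f_S)$ is one of $0$, $(x)$, $(y)$ and $\mathfrak m$. Condition (2) holds in each case, so $\operatorname{ann}R^p(f)=\mathfrak m$ for all $p$. However, $(f_1,f_3)=(x)\ne\mathfrak a$ and $\operatorname{Jac}(f_1,f_3)=x\not\equiv0$. ∎
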